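\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\title{Central Limit Theorems for All Local Statistics\\ of Planar Maps and Planar Graphs}
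\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drmota and Salvy used critical composition schemes to carry moving $3/2$-singularities from one family of planar maps to another. They obtained central limit theorems for face counts and for certain patterns that cannot overlap, and they left open the case of $3$-connected maps. We prove a joint central limit theorem for all local statistics, that is, for counts of arbitrary patterns, of connected subgraphs, and of faces or vertices of given degree. It holds in the eleven families they consider, in $3$-connected maps, and in uniform labelled planar graphs. Every joint cumulant has the form $an+b+O(1/n)$. The limiting variance is positive for face counts and for patterns made of faces in maps, and for subgraph and degree counts in planar graphs. The proof marks all patterns at once by formal variables, and shows that the resulting formal singularities pass through critical schemes in both directions.
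\end{abstract}

\section{Introduction}

Families of planar maps are tied to each other by substitution. For instance, a $2$-connected map is assembled from cycles, bundles of parallel edges and $3$-connected maps. For counting series this reads
\begin{equation}\label{eq:intro}
D(z)=z+\frac{2D(z)^2}{1+D(z)}+\frac{M_6(D(z))}{D(z)},
\end{equation}
where $M_6$ counts rooted $3$-connected maps and $D$ counts $2$-connected maps with the root edge deleted. This scheme is \emph{critical}: $D$ sends its own radius of convergence to that of $M_6$. The same is true of the other schemes studied in \cite{BFSS}, and of those that lead from $3$-connected maps to planar graphs \cite{BGW,GN}.

Drmota and Salvy \cite{DS} showed that a critical scheme can transport a \emph{moving $3/2$-singularity}, and with it a central limit theorem (CLT). Their method needs an equation between the two families in which the counting variables are substituted for each other. For \eqref{eq:intro} there is an obstacle. Substituting an edge changes the degrees of two faces at once, so the count of faces of one degree in the large map involves clusters of adjacent faces, of every size, in the $3$-connected core. The CLT for faces of given degree in $3$-connected maps is stated as an open problem in \cite{DS}.

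This problem belongs to the wider study of pattern counts. CLTs are known for vertices or faces of given degree in general and $2$-connected maps \cite{DP,CDK}, for various patterns that cannot overlap \cite{GW,Yu,DH}, and for patterns with a simple boundary in general maps \cite{DHW}. Hainzl \cite{H} removed the condition on the boundary for general maps, and treated bipartite and $2$-connected maps under that condition. For labelled planar graphs, Gim\'enez and Noy \cite{GN} proved CLTs for the number of edges and the number of pendant copies of a graph. The limiting degree distribution is known \cite{DGN}, and so is a law of large numbers for subgraph counts \cite{St}. Subgraph counts are asymptotically normal in subcritical classes \cite{DRR}, but we know of no CLT for degree counts or general subgraph counts in planar graphs. Table~\ref{tab:known} gives an overview.

\begin{table}[ht]
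\centering\small
\begin{tabular}{p{6.1cm}|p{8.3cm}}
Family & Earlier CLTs for face and pattern counts\\ \hline
All maps & patterns with any boundary \cite{H}\\
Bipartite maps; $2$-connected maps & patterns with simple boundary \cite{H}\\
Loopless; (bip.) bridgeless; bip.\ $2$-connected & faces; non-overlapping patterns with simple boundary \cite{DS}\\
(Bip.) simple; (bip.) $2$-connected simple & faces, and faces bounded by a cycle \cite{DS}\\
$3$-connected maps & open for faces of given degree\\
(Connected) planar graphs & edges; pendant copies of a graph \cite{GN}
\end{tabular}
\caption{In every row, Theorem~\ref{thm:main} gives a joint CLT for all local statistics.}
\label{tab:known}
\end{table}

\paragraph{Results.} Theorem~\ref{thm:main} gives a joint CLT, with no condition on the patterns, in all families of Table~\ref{tab:known}. It also gives the asymptotics of every cumulant, and positivity of the variance in the main cases. In particular, the number of faces of degree $\ell\ge3$ in a random $3$-connected map is asymptotically normal with variance of order $n$. So are the number of vertices of degree $k\ge1$, and the number of copies of a connected planar graph with at least one edge, in a random planar graph.

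The idea of inverting a critical scheme at a $3/2$-singularity is taken from \cite{DS}. We make two changes. We mark all patterns simultaneously, which yields a class of weights closed under substitution. We also treat the marking variables as formal, which is enough to control cumulants. Our notion of singularity is therefore weaker than that of \cite{DS}. We extend all their CLTs, but we do not claim that our series are algebraic, or convergent in the marking variables. In this generality convergence is false (Remark~\ref{rem:div}).

\paragraph{Plan of the paper.} Section~\ref{sec:prelim} contains the definitions and the main theorem. Section~\ref{sec:comb} derives the equations for the marked series. Section~\ref{sec:transfer} proves two transfer theorems, one for each direction of a scheme. Section~\ref{sec:appl} applies them and completes the proof.

\section{Preliminaries}\label{sec:prelim}

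\subsection{Formal singularities and cumulants}

Let $\cO$ be the ring of germs of real analytic functions $f(s)$ at $s=0$ with $f'(0)=0$, that is, of functions $g(s^2)+s^3h(s^2)$. An analytic function of elements of $\cO$ lies in $\cO$. A power series $F(z)$ with radius of convergence $\rho$ has a \emph{$3/2$-singularity} if $F(\rho-s^2)$ agrees, for small $s>0$, with an element of $\cO$ whose coefficient of $s^3$ is non-zero.

Now let $F(z,\y)=\sum_\alpha F_\alpha(z)\y^\alpha$ be a formal power series in finitely many variables $\y$, where all $F_\alpha$ converge for $|z|<\rho$. A series in $\y$ with constant term in $(0,\rho)$ can be substituted for $z$ by Taylor expansion. All statements about such series are meant coefficient by coefficient, so neighbourhoods and implied constants may depend on $\alpha$. We write $O(\y)$ for a series without constant term.

\begin{definition}
A \emph{path} is a series $\zeta\in\cO[[\y]]$ with $\zeta(s,0)=\rho-cs^2+O(s^3)$ and $c>0$. Its \emph{endpoint} is $\rho(\y)=\zeta(0,\y)$. The series $F$ is \emph{regular} along $\zeta$ if $F(\zeta,\y)\in\cO[[\y]]$. It has a \emph{formal moving $3/2$-singularity} if it is regular along some path and $F(z,0)$ has a $3/2$-singularity at $\rho$.
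\end{definition}

Some of our series depend on a further parameter $t$, close to an arbitrary $t_0>0$. Then all germs are required to be analytic in $(s,t)$, with $s$-derivative vanishing on $s=0$.

\begin{lemma}\label{lem:path}
Regularity along a path depends only on its endpoint. If $F$ has a formal moving $3/2$-singularity, then this endpoint is unique.
\end{lemma}

\begin{proof}
We have $\zeta=\rho(\y)-\tilde s^{\,2}$, where $\tilde s$ is $s$ times a unit. This change of variable is invertible and fixes $0$, so it preserves the absence of a linear term. Suppose that two endpoints differ by $\nu\y^\alpha$ in a monomial of lowest degree. The coefficients of $\y^\alpha$ in the two series $F(\rho(\y)-s^2,\y)$ then differ by $\nu F_0'(\rho-s^2)$. This has a linear term unless $\nu=0$.
\end{proof}

We may thus say that $F$ is regular \emph{at} $\rho(\y)$. It then has the form $g(\eta,\y)+h(\eta,\y)\eta^{3/2}$ with $\eta=\rho(\y)-z$, where the coefficients of $g$ and $h$ are analytic at $\eta=0$.

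\begin{proposition}\label{prop:cum}
Suppose that $F$ has a formal moving $3/2$-singularity and that no $F_\alpha$ has a singularity other than $\rho$ on $|z|=\rho$. Let $\mathbf X_n$ be random vectors with $\E e^{\y\cdot\mathbf X_n}=[z^n]F(z,\y)/[z^n]F(z,0)$. Then every joint cumulant of $\mathbf X_n$ has the form $an+b+O(1/n)$. Consequently $(\mathbf X_n-\E\mathbf X_n)/\sqrt n$ converges to a centred Gaussian vector, in law and with all moments.
\end{proposition}

\begin{proof}
Each coefficient of $F(z\rho(\y),\y)$ is a finite combination of derivatives of the $F_\alpha$, so its only possible singularity in $|z|\le1$ is $1$. By Lemma~\ref{lem:path} it has the form $g+h\,(1-z)^{3/2}$ there. Singularity analysis \cite[Ch.~VI]{FS} gives $\rho(\y)^n[z^n]F=n^{-5/2}(c(\y)+O(1/n))$ with $c(0)\ne0$. Hence
\[
\log\E e^{\y\cdot\mathbf X_n}=n\log\frac{\rho}{\rho(\y)}+\log\frac{c(\y)}{c(0)}+O(1/n)
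\]
coefficientwise. After normalisation the covariances converge and all higher cumulants tend to zero. The method of moments concludes.
\end{proof}

\subsection{Families of maps and graphs}

Maps are planar and rooted, and the size $|\m|$ of a map is its number of edges. Graphs are simple and labelled, and their size is the number of vertices. We root graphs at a vertex, which does not affect the uniform distribution. Table~\ref{tab:fam} lists the families. The single edge counts as $2$-connected, but the single loop does not. A $3$-connected map is simple and has at least four vertices.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll|ll|ll}
\multicolumn{2}{l|}{Maps}&\multicolumn{2}{l|}{Bipartite maps}&\multicolumn{2}{l}{Planar graphs}\\ \hline
all&$\cM_1$&all&$\cB_1$&all&$\cG_0$\\
loopless, bridgeless&$\cM_{2l},\cM_{2b}$&simple&$\cB_2$&connected&$\cG_1$\\
simple&$\cM_3$&bridgeless&$\cB_3$&$2$-connected&$\cG_2$\\
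$2$-connected&$\cM_4$&$2$-connected&$\cB_4$&&\\
$2$-connected simple&$\cM_5$&$2$-connected simple&$\cB_5$&&\\
$3$-connected&$\cM_6$&&&&
\end{tabular}
\caption{The families. The class $\cG_2$ is used only as an intermediate step.}
\label{tab:fam}
\end{table}

A map with $v$ vertices has weight $w(\m)=z^{|\m|}t^v$, and a graph with $v$ vertices has weight $z^v/v!$. We need general $t>0$ for $\cM_1$, $\cM_4$ and $\cM_6$, and take $t=1$ otherwise. We use the following known facts.

\begin{lemma}\label{lem:known}
Each of the following series has an expansion $a_0+a_2s^2+a_3s^3+O(s^4)$ with $a_3\neq0$ at $z=\rho-s^2$, where $\rho$ is its radius of convergence: the series of the map families at $t=1$ \cite{BFSS}, the series of the rooted families $\cG_1$ and $\cG_2$ \cite{GN}, and the series $D$ of planar graph networks defined by \eqref{eq:net} below \cite{BGW}.
\end{lemma}

\subsection{Patterns and local statistics}

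A \emph{pattern} $\p$ is an unrooted map with at least one edge, some of whose corners are \emph{sealed}. An \emph{occurrence} of $\p$ in $\m$ is an embedding of $\p$ as a submap, injective on vertices and edges, such that no other edge of $\m$ enters a sealed corner. For graphs, a pattern is a connected graph with at least one edge and some sealed vertices, and in an occurrence no other edge may meet a sealed vertex. We write $X_\p$ for the number of occurrences. A \emph{local statistic} is a finite linear combination of the $X_\p$.

Without seals we obtain subgraph counts. The numbers of faces or vertices of a given positive degree are local too. A pattern is \emph{facial} if its sealed corners are exactly the corners of some of its faces. The patterns of \cite{DHW,DS,H} are those in which all faces but one are sealed. These papers discard occurrences that seal the root face of $\m$. By averaging over the rootings, the expected number of those is at most a constant times $\E X_\p/n$, so this convention does not affect the limit laws below.

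The \emph{trace} $\m|_U$ of an edge set $U$ is the submap formed by $U$, together with the list of its corners that no other edge enters. For graphs we list vertices instead. By inclusion--exclusion, the local statistics are the sums $\sum_Uf(\m|_U)$ over connected sets $U$, where $f$ has finite support. They are bounded by a polynomial in the size.

A \emph{piece} is a connected map or graph with one or two distinguished vertices, its \emph{poles}. A piece with two poles is a \emph{network}. Poles carry neither labels nor weights. In a map, each pole has a dangling half-edge in the outer face, which is recorded in all traces. A \emph{pole-local} statistic is a sum $\sum_Uf(\dd|_U)$, with $f$ of finite support, over the edge sets $U$ all of whose components contain a pole. The empty set is allowed. Products of pole-local statistics are pole-local, as one sees by grouping terms according to the union of the sets. We regard the root corner or root vertex of a rooted object as a pole, and then speak of \emph{root-local} statistics.

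For a finite sum $Y=\sum_\p y_\p X_\p$ with formal variables $y_\p$, the \emph{marked series} of a family $\cA$ is
\[
F(z,\y)=\sum_{\m\in\cA}w(\m)e^{Y(\m)}.
\]
We call $\cA$ \emph{stable} if $F$ has a formal moving $3/2$-singularity for every such $Y$. By Lemma~\ref{lem:path}, the endpoints for different sets of patterns are compatible. We may therefore replace the $y_\p$ by series $O(\x)$ in new variables, even for infinitely many $\p$, provided each monomial in $\x$ occurs only finitely often. The result is called a \emph{formal local statistic}.

Let $\widehat F$ be the unrooted series, in which $w(\m)$ is divided by $2|\m|$ for maps and by the number of vertices for graphs.

\begin{lemma}\label{lem:root}
If $F$ is regular at $\rho(\y)$, then so are $\widehat F$, $\partial_{y_\p}\widehat F$ and $\partial_t\widehat F$. If $\cA$ is stable and $Z$ is root-local, then $\sum_\m w(\m)Z(\m)e^{Y(\m)}$ is regular at $\rho(\y)$.
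\end{lemma}

\begin{proof}
Up to a constant factor, $\partial_z\widehat F=F/z$. So the $s$-derivative of $\widehat F(\rho(\y)-s^2,\y)$ is analytic and vanishes at $0$, and $\widehat F$ is regular. Differentiating the same expression in $y_\p$ shows that $\partial_{y_\p}\widehat F+\partial_{y_\p}\rho\cdot\partial_z\widehat F$ is regular, hence so is $\partial_{y_\p}\widehat F$. The same applies to $t$. Finally, after subtracting a constant from $Z$, the sum of $Z$ over all rootings is a local statistic. The last series is the derivative of $\widehat F$ in the direction of that statistic.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cA$ be one of the twelve families of maps in Table~\ref{tab:fam}, or $\cG_0$, or $\cG_1$. Then $\cA$ is stable. Moreover, for a uniform element of $\cA$ of size $n$ the following hold.
\begin{enumerate}
\item Every joint cumulant of local statistics has the form $an+b+O(1/n)$.
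\item For every finite vector $\mathbf X$ of local statistics, $(\mathbf X-\E\mathbf X)/\sqrt n$ converges to a centred Gaussian vector, in law and with all moments.
\item The limit of $\operatorname{Var}(X)/n$ is positive in the following cases.
\begin{enumerate}
\item For maps: $X$ is the number of faces of degree $\ell$, or $X=X_\p$ for a facial pattern with a sealed face, and $X$ is non-zero on infinitely many maps of $\cA$.
\item For graphs: $X$ is the number of vertices of degree $k\ge1$, or the number of copies of a connected planar graph with at least one edge.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:div}
A star with $n$ edges contains $\binom n2$ paths of length two. For this statistic the marked series of $\cM_1$ has radius of convergence zero for every real $y>0$. So the formal singularity in Theorem~\ref{thm:main} cannot be replaced by an analytic one.
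\end{remark}

\section{Combinatorics of marked schemes}\label{sec:comb}

\subsection{Substitution into a core}

A \emph{core} $\cc$ is a connected map or multigraph, possibly with poles, in which some oriented edges and some dangling half-edges are \emph{slots}. Each slot $e$ has a type $i(e)$ from a finite set, and traces record types and orientations. To each type $i$ belongs a class $\cA_i$ of pieces, with two poles for edges and one pole for half-edges. Filling every slot $e$ with a piece $\dd_e\in\cA_{i(e)}$ produces an object $\cc\circ\bd$. A class of networks is \emph{symmetric} if it is closed under exchanging the poles. The orientation of the corresponding slots is then irrelevant.

Let $Y^\circ(\dd)$ be the part of $Y(\dd)$ that comes from occurrences avoiding the poles. For a pole-local statistic $Z$ put
\[
W_i[Z]=\sum_{\dd\in\cA_i}w(\dd)Z(\dd)e^{Y^\circ(\dd)}.
\]

\begin{proposition}\label{prop:sub}
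For every $Y$ there is a formal local statistic $X$ on cores with the following property. For every pole-local $Z$ there is a series $\widetilde Z$ in $\y$ with pole-local coefficients such that, for all cores $\cc$,
\begin{equation}\label{eq:sub}
\sum_{\bd}Z(\cc\circ\bd)\,e^{Y(\cc\circ\bd)}\prod_ew(\dd_e)=\widetilde Z(\cc)\,e^{X(\cc)}\prod_eW_{i(e)}[1].
\end{equation}
If $Z=1$ then $\widetilde Z=1$. At each order in $\y$, the coefficients of $X$ and $\widetilde Z$ are polynomials in finitely many ratios $W_i[Z']/W_i[1]$.
\end{proposition}

\begin{proof}
Give the pieces independent laws $w(\dd)e^{Y^\circ(\dd)}/W_i[1]$. These are formal series of total mass one, so the algebraic identities for moments and cumulants apply. Put $\delta=Y(\cc\circ\bd)-\sum_eY^\circ(\dd_e)$. This is a sum over the occurrences that contain a vertex of $\cc$.

Let $U$ be the edge set of such an occurrence. Its \emph{support} $V$ consists of the slots and ordinary edges of $\cc$ that contain an edge of $U$. The support is connected, and $|V|\le|U|$. Each component of $U\cap\dd_e$ contains a pole of $\dd_e$. The trace of $U$ is determined by $\cc|_V$ and the traces of the sets $U\cap\dd_e$ for $e\in V$. Hence $\delta=\sum_V\delta_V$, where $\delta_V$ is a polynomial in pole-local statistics of the pieces in $V$, and this polynomial depends only on $\cc|_V$. Now set
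\begin{equation}\label{eq:X}
X(\cc)=\log\E e^\delta=\sum_{k\ge1}\frac1{k!}\sum_{V_1,\dots,V_k}\kappa(\delta_{V_1},\dots,\delta_{V_k}).
\end{equation}
By independence, a joint cumulant in this sum vanishes unless $V_1\cup\dots\cup V_k$ is connected. It depends only on the position of the $V_j$ in the trace of this union, and it has order at least $k$ in $\y$. So $X$ is a formal local statistic of the stated form.

In the same way, $\widetilde Z=\E[Ze^\delta]/\E e^\delta=\sum_{k\ge0}\kappa(Z,\delta,\dots,\delta)/k!$, with $k$ copies of $\delta$. Split $Z$ according to supports as well. A term vanishes unless every component of the union of the supports contains a pole of $\cc$.
\end{proof}

Pieces have at least one edge, with one exception. In the block decomposition of graphs, each non-pole vertex of a core has exactly one slot, which may receive the edgeless piece. We add this slot to the support whenever $U$ meets the vertex. The proof is unchanged, except that $X$ may now contain a multiple of the number of vertices. Such a term only rescales the size variable of the core.

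\subsection{Deletion of the root edge}

Consider $\cM_1$ or $\cB_1$, and suppose that $Y$ involves only facial patterns. Let $Y^*$ count only the occurrences that do not seal the root face. Put
\[
M(u)=\sum_\m w(\m)u^{\deg\m}e^{Y^*(\m)},\qquad m=M(1),\qquad m_k=[u^k]M(u),
\]
where $\deg\m$ is the degree of the root face, and the edgeless map is included. Let $\cR$ be the ring of series in $\y$ whose coefficients are polynomials in $z^{\pm1},t^{\pm1},u^{\pm1}$ and $m$. The next proof uses partial simple boundaries, as do \cite{Yu,DHW,H}.

\begin{proposition}\label{prop:tutte}
There are $\alpha,\beta\in\cR$, both $O(\y)$, such that
\begin{align}
M&=t+zu^2M^2+zu\,\frac{m-uM}{1-u}+\alpha+\beta M&&\text{for }\cM_1,\label{eq:T1}\\
M&=1+zu^2M^2+zu^2\,\frac{m-M}{1-u^2}+\alpha+\beta M&&\text{for }\cB_1.\label{eq:T2}
\end{align}
The marked series $F$ is given by an element of $\cR$ that does not involve $u$.
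\end{proposition}

\begin{proof}
Let $P_j$ be the part of $M$ that counts the maps in which the first $j$ steps of the contour of the root face visit $j+1$ distinct vertices. Thus $P_0=M$. Let $S_j$ be the part of $m_j$ that counts the maps whose root face is bounded by a cycle.

A \emph{probe} $(\q,i)$ consists of an integer $i\ge1$ and a rooted facial pattern whose root face is unsealed and has degree $i+j$ for some $j\ge0$. Let $\langle\q,i\rangle$ be the series of maps, weighted as in $M$, with a marked occurrence of $\q$ whose first $i$ contour steps are the first $i$ contour steps of the map. An \emph{error term} is a linear combination of such series, finite at each order, with coefficients $O(\y)$.

Cut the map open along the marked occurrence. Each unsealed non-root face of $\q$, of degree $\ell$ say, contains an arbitrary map counted by $S_\ell$. From the part that lies in the root face of $\q$, remove the initial boundary path of $i$ edges. What remains is an arbitrary map counted by $P_j$. This decomposition is bijective.

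Let $\delta$ be $Y^*(\m)$ minus the sum of $Y^*$ over the parts. Occurrences that share no vertex with $\q$ cancel in $\delta$. Every other occurrence, in $\m$ or in a part, forms together with $\q$ an occurrence of a probe $(\q',i)$ of bounded size. So does every tuple of such occurrences. Expanding $e^{-\delta}$ therefore gives
\begin{equation}\label{eq:probe}
\langle\q,i\rangle=z^at^bu^{i-j}P_j\prod_\ell S_\ell+\text{error term},
\end{equation}
where $a,b$ are integers and the product runs over the unsealed non-root faces of $\q$.

Next, classify maps by the submap formed by their first $i$ contour steps:
\begin{equation}\label{eq:first}
M-\sum_{k<i}m_ku^k=\sum_\q\langle\q,i\rangle .
\end{equation}
Here $\q$ has no seals and $i+j+\sum\ell=2|\q|\le2i$. The path of length $i$ contributes exactly $P_i$. Every other $\q$ has $j<i$ and all $\ell\le i$. Now take the coefficient of $u^i$ in \eqref{eq:first}. The left side gives $m_i$, and the cycle of length $i$ gives exactly $S_i$. For every other $\q$, the main term of \eqref{eq:probe} contributes only if $j=0$, and then all $\ell<i$.

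Let $\cR'$ be defined like $\cR$, with $m_0,m_1,\dots$ in place of $m$. By induction on the order in $\y$, and for fixed order on $i$, these relations show that $S_i\in\cR'$ and that $P_i$ and all probe series lie in $\cR'+\cR'M$.

Deleting the root edge lowers $Y^*$ by the contribution of the occurrences that contain this edge. Hence Tutte's root edge decomposition holds up to an error term. This gives \eqref{eq:T1} and \eqref{eq:T2} with $\alpha,\beta\in\cR'$. The coefficient of $u^k$ in these equations expresses $m_k$ as a polynomial in $z,t,m,m_0,\dots,m_{k-1}$, plus an element $O(\y)$ of $\cR'$. The same double induction shows that $m_k\in\cR$.

Finally, $Y-Y^*$ counts occurrences that contain the whole contour of the root face. So $F-(m-t)$ is a combination of coefficients $[u^i]\langle\q,i\rangle$, and these lie in $\cR$.
\end{proof}

\section{Transferring formal singularities}\label{sec:transfer}

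We first go from a family to its cores. The point is that every local statistic of the core is induced by a suitable statistic of the whole map.

\begin{theorem}[Descent]\label{thm:down}
Let $\cA$ be a stable family of maps, with counting series $A$ and endpoints $\rho(\y)$. Let $\cK$ be a family of loopless maps, closed under rerooting, with counting series $K$. Regard all their edges as slots for a symmetric class $\cD$ of networks that contains the single edge and has counting series $D$. Assume the following.
\begin{enumerate}
\item[(a)] For every $Y$, all series $W[Z]$ of $\cD$ are regular at $\rho(\y)$, and so is
\[
\Sigma=\sum_{\cc\in\cK}\sum_\bd w(\cc\circ\bd)e^{Y(\cc\circ\bd)}.
\]
\item[(b)] Near $z=\rho$, both $z$ and $A(z)$ are analytic functions of the pair $\bigl(D(z),K(D(z))\bigr)$.
\end{enumerate}
Then $\cK$ is stable.
\end{theorem}

\begin{proof}
Put $z=\rho(\y)-s^2$. By Proposition~\ref{prop:sub},
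\begin{equation}\label{eq:down}
\Sigma=\sum_{\cc\in\cK}t^{v(\cc)}u^{|\cc|}e^{X(\cc)},\qquad u=W[1],
\end{equation}
and by (a) the coefficients of $X$ lie in $\cO[[\y]]$. Write $X=L(Y)+(\text{terms of order at least two in }\y)$. By \eqref{eq:X}, $L(X_\p)(\cc)$ is the expected number of occurrences of $\p$ in $\cc\circ\bd$ that contain a vertex of $\cc$, where the networks are independent with law $w(\dd)/D(\rho-s^2)$.

We claim that $L$ maps onto the module of local statistics on loopless maps with coefficients in $\cO$. Order the loopless patterns lexicographically by their numbers of edges, of vertices and of seals. Each has finitely many predecessors. So it is enough to prove that
\begin{equation}\label{eq:tri}
L(X_\p)=a_\p X_\p+(\text{a combination of counts of smaller patterns}),\qquad a_\p|_{s=0}>0 .
\end{equation}

Occurrences whose support has fewer edges than $\p$ contribute only to the second term. In every other occurrence, the edges of $\p$ lie in distinct slots. Then each vertex of $\p$ of degree at least two is a vertex of $\cc$, and the set $I$ of vertices of $\p$ that lie inside networks consists of leaves. Send each edge of $\p$ to its slot, and each leaf in $I$ to the pole of that slot which its edge does not meet. This maps $\p$ onto the support, bijectively on edges and preserving cyclic orders.

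If two vertices are identified, we again get a contribution to the second term. Otherwise we have an embedding in $\cc$. The seals of $\p$ outside $I$ then require that no edge of $\cc$ enters the corresponding corners. All remaining conditions concern one network at a time. These occurrences therefore contribute $a_IX_{\p_I}(\cc)$, where $\p_I$ is $\p$ with the seals at $I$ removed, and $a_I\ge0$ does not depend on $\cc$. The pattern $\p_I$ is equal to $\p$ or smaller. Moreover $a_\emptyset\ge(\rho/D(\rho))^{|\p|}$ at $s=0$, because all the networks involved may be single edges. This proves \eqref{eq:tri}.

Now let $X^0=\sum x_\p X_\p$ be given. Since $L$ is onto, we can solve $X=X^0$ order by order in $\x$. The solution is a formal local statistic $Y$ with coefficients $y_\p\in\cO[[\x]]$. After this substitution, $\Sigma$ and $u$ lie in $\cO[[\x]]$. At $\x=0$ we have $u=D(\rho)-D'(\rho)s^2+O(s^3)$ with $D'(\rho)>0$, and $K$ converges at $D(\rho)$ by positivity. So $u$ is a path, and by \eqref{eq:down} the marked series of $\cK$ is regular along it.

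It remains to check that $K(D(\rho)-s^2)$ has a non-zero term in $s^3$. If not, then by (b) neither $z$ nor $A$ has a term in $s$ or $s^3$ when $D(z)=D(\rho)-s^2$. Since $\rho-z\sim s^2/D'(\rho)$, the function $A$ would be affine in $z$ up to $O((\rho-z)^2)$. This contradicts the stability of $\cA$.
\end{proof}

In the other direction the series of the pieces are unknown. Let $\cA_1,\dots,\cA_r$ be classes of pieces such that $\cA_i$ is obtained, bijectively, by filling the cores of a family $\cK_i$ with pieces from these classes. Their counting series satisfy a system $A_i=K_i(z,\bA)$ with non-negative coefficients.

\begin{theorem}[Ascent]\label{thm:up}
Assume the following.
\begin{enumerate}
\item[(a)] The system is irreducible and depends on $z$. Its solution $\bA$ has finite radius of convergence $\rho$, and $\bA'(\rho)<\infty$.
\item[(b)] The functions $K_2,\dots,K_r$ are entire.
\item[(c)] The family $\cK_1$ arises from a stable family $\cK$ in one of two ways. Either $\cK$ consists of maps, with $t=1$ or $t=z$, the root edge is possibly deleted, and all edges become slots of one symmetric type $j$. Or $\cK$ consists of graphs, and each non-root vertex gets a slot of type $j$.
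\end{enumerate}
Then for every $Y$ there is a path along which all series $W_i[Z]$ are regular.
\end{theorem}

\begin{proof}
\emph{Criticality.} Let $J$ be the matrix $(\partial K_i/\partial A_j)$ at $(\rho,\bA(\rho))$. It is finite, because $\bA'=\partial_z\mathbf K+J\bA'$ at $\rho$. Let $\lambda$ be its spectral radius and $\pi$ a positive left eigenvector for $\lambda$. Multiplying the last identity by $\pi$ gives $\lambda<1$.

The series of $\cK$ is evaluated at $u=A_j$ in the first case of (c), and at $u=zA_j$ in the second. At $z=\rho$ the value $u$ is at most the radius $\rho_\cK(t)$ of that series. If it were smaller, the implicit function theorem would make $\bA$ analytic at $\rho$, against Pringsheim's theorem. So $\rho_\cK(t)-u$ vanishes at $z=\rho$. Its derivative in $z$ is negative there, since $u'>0$ and $\rho_\cK$ is non-increasing in $t$.

\emph{The marked system.} For a trace $\q$ attached to the poles, let $N_\q$ count the edge sets with that trace. Our unknowns are the $W_{i,\emptyset}=W_i[1]$ and the $W_{i,\q}=W_i[N_\q]$ for $|\q|\ge1$. Every $W_i[Z]$ is a linear combination of these and, if the edgeless piece is present, of a constant.

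Apply Proposition~\ref{prop:sub} to the coefficients of $Z=N_\q e^{Y^\circ-Y}$, and sum over $\cK_i$. For $i\ge2$ the result is analytic, by (b) and because the statistics are polynomially bounded. For $i=1$, the statistic $X$ is a formal local statistic $\sum x_\p X_\p$ of the underlying element of $\cK$, plus a root-local correction $O(\y)$ that we move into $\widetilde Z$. By Lemma~\ref{lem:root} we obtain equations
\begin{equation}\label{eq:sys}
W_{i,\q}=g_{i,\q}+h_{i,\q}\,\eta^{3/2},\qquad \eta=\rho_\cK(t,\x)-u,
\end{equation}
where $u$ is now formed with $W_{j,\emptyset}$. Each coefficient in $\y$ of $g_{i,\q}$, $h_{i,\q}$ and $\eta$ is a polynomial in finitely many unknowns with $|\q|\ge1$. Its coefficients are analytic in $z$ and the $W_{i,\emptyset}$ near $(\rho,\bA(\rho))$.

\emph{Triangularity.} At $\y=0$, the equations for $\q=\emptyset$ are the original system. The equations with $|\q|=k\ge1$ involve only traces with at most $k$ edges. Traces with exactly $k$ edges occur only when the whole edge set lies in one slot. They therefore occur linearly, with a finite non-negative matrix $J^{(k)}$. Its entry $J^{(k)}_{i\q,j\q'}$ is the total weight of the cores of $\cK_i$ with one distinguished slot of type $j$ and all other slots filled, such that a set with trace $\q'$ in the distinguished slot has trace $\q$ in the whole piece. These data and $\q'$ determine $\q$. Hence for $z\le\rho$
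\[
\sum_\q J^{(k)}_{i\q,j\q'}\le J_{ij},\qquad\text{and so}\qquad\sum_{i,\q}\pi_iJ^{(k)}_{i\q,j\q'}\le\lambda\pi_j .
\]
It follows that every matrix $\mathrm{Id}-J^{(k)}$ is invertible.

\emph{Solution.} In \eqref{eq:sys} replace $\eta^{3/2}$ by $s^3$, add the equation $\eta=s^2$, and treat $z$ as a further unknown. At $\y=0$ the Jacobian matrix is block triangular. Its first block, for $z$ and the $W_{i,\emptyset}$, is invertible at $s=0$: the Schur complement of $\mathrm{Id}-J$ in it is the derivative of $\rho_\cK(t)-u$, which is negative. At $s=0$ the other diagonal blocks are the matrices $\mathrm{Id}-J^{(k)}$.

At $\y=0$, the implicit function theorem gives $z$ and the $W_{i,\emptyset}$ as analytic functions of $(s^2,s^3)$, with $z=\rho-cs^2+O(s^3)$ and $c>0$. We find all other coefficients by induction on the order in $\y$, and for fixed order on $|\q|$. Each step is a finite linear system over $\cO$ whose matrix is invertible at $s=0$. So the solution lies in $\cO[[\y]]$, and $z$ is a path.

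For small $s>0$ this solution satisfies \eqref{eq:sys}. By local uniqueness, its part with $\y=0$ and $\q=\emptyset$ is $(z,\bA(z))$. Given this part and the series $z$, the system \eqref{eq:sys} determines all other coefficients, because $\mathrm{Id}-J$ and the $\mathrm{Id}-J^{(k)}$ are also invertible below $\rho$. So the solution consists of the true series, evaluated along the path.
\end{proof}

\begin{remark}\label{rem:more}
Two further kinds of marked series are regular along this path, by Proposition~\ref{prop:sub}. The first comes from filling any family of cores whose counting series converges in a neighbourhood of $(\rho,\bA(\rho))$. The second comes from filling all edges of the maps of $\cK$, rooted at a vertex, with pieces of type $j$. For the latter we use $\eta=s^2$ and the statement on $\partial_t\widehat F$ in Lemma~\ref{lem:root}.
\end{remark}

\section{Applications}\label{sec:appl}

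\subsection{General and bipartite maps}

\begin{proposition}
The family $\cM_1$ is stable for every $t>0$, and $\cB_1$ is stable.
\end{proposition}

\begin{proof}
\emph{Facial patterns.} We use the quadratic method, as in \cite{BMJ,DP}. Multiply \eqref{eq:T1} by $1-u$ and put $\theta=1-u^{-1}$. In the bipartite case multiply \eqref{eq:T2} by $1-u^2$ and put $\theta=1-u^{-2}$. We obtain a quadratic equation $Q(M)=0$, whose discriminant $\Delta\in\cR$ equals $Q'(M)^2$.

For small $z>0$ the coefficients of $M$ are analytic in $|u|<2$. At $\y=0$ the function $Q'(M)$ has a simple zero at $\theta=z+O(z^2)$. This zero persists as a formal series in $\y$, and there $\Delta=\Delta_\theta=0$. At $\y=0$, the discriminant is a non-vanishing multiple of $4z^2m-\chi$, where
\[
\chi=\begin{cases}
-\theta(1-\theta)^2+2z(1-\theta)+4tz\theta-z^2/\theta&\text{for }\cM_1,\\
-\theta(1-\theta)+2z(1+\theta)+z^2-z^2/\theta&\text{for }\cB_1.
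\end{cases}
\]
So $\Delta=0$ can be solved as $m=\phi(\theta,z,\y)$, with coefficients analytic for $0<\theta<1$ and $z>0$. At the double zero we have $m=\phi$ and $\phi_\theta=0$.

We claim that the curve $\chi_\theta=0$ has a branch $z=\zeta_0(\theta)\sim\theta$ on an interval $(0,\theta_c]$ along which $\chi_{\theta z}>0$, with $\chi_{\theta\theta}<0$ before $\theta_c$, and $\chi_{\theta\theta}=0<\chi_{\theta\theta\theta}$ at $\theta_c$. For $\cB_1$ we have $\chi_\theta=z^2/\theta^2+2z+2\theta-1$, and the claim holds with $\zeta_0=\theta(1-2\theta)$ and $\theta_c=1/4$. For $\cM_1$ we have
\[
\chi_\theta=\frac{z^2}{\theta^2}+(4t-2)z-(1-\theta)(1-3\theta),\qquad\chi_{\theta\theta}=4-6\theta-\frac{2z^2}{\theta^3},
\]
and on the curve
\[
z\chi_{\theta z}=1-2\theta-\tfrac12\theta\chi_{\theta\theta},\qquad\theta\chi_{\theta\theta\theta}=12(1-2\theta)-3\chi_{\theta\theta}.
\]
For small $\theta$ we have $\chi_{\theta\theta}<0$ on the branch. The branch continues as an increasing function as long as this holds and $\theta<1/2$. It cannot reach $\theta=1/2$, where $\chi_\theta=(2z-\frac12)^2+4tz>0$. The claim follows.

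Hence $\phi_\theta=0$ has a solution $z=\zeta(\theta,\y)$ with coefficients analytic on $(0,\theta_c]$. For small $\theta$,
\begin{equation}\label{eq:m}
m(\zeta,\y)=\phi(\theta,\zeta,\y),\qquad\frac{d}{d\theta}\,m(\zeta,\y)=\phi_z\,\zeta_\theta .
\end{equation}
At $\y=0$ this continues $m$ analytically along $(0,\rho)$, where $\rho=\zeta_0(\theta_c)$. We have $\zeta_0'(\theta_c)=0>\zeta_0''(\theta_c)$, and $dm/dz=\phi_z$ has the non-zero $\theta$-derivative $\chi_{\theta z}/(4z^2)$ at $\theta_c$. So $m$ has a $3/2$-singularity at $\rho$, which is its radius of convergence by Pringsheim's theorem.

The other coefficients of $m$ also converge for $|z|<\rho$, so \eqref{eq:m} holds for all $\theta<\theta_c$. Let $\theta_c(\y)$ be the formal zero of $\zeta_\theta$ that deforms $\theta_c$, and put $s=\theta_c(\y)-\theta$. Then $\zeta$ is a path, and $m$ is regular along it by \eqref{eq:m}. By Proposition~\ref{prop:tutte}, so is $F$. Every step depends analytically on $t$.

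\emph{Arbitrary patterns.} An \emph{arc} of a pattern is a maximal run of consecutive sealed corners in a face that is not entirely sealed. Call a pattern \emph{even} if every arc has an even number of corners.

The counts of even patterns span all local statistics. Indeed, take an occurrence with an odd arc, and consider the corner that follows the arc. If no edge enters this corner, seal it. Otherwise add the first entering edge to the pattern, and seal the corner between the arc and that edge. This writes $X_\p$ as a finite sum of counts of patterns with fewer odd arcs.

Given activities $a_\p$, let $\Xi(\m)$ be the sum, over all sets of pairwise vertex-disjoint occurrences, of the product of their activities. By the Mayer expansion \cite{SS}, $\log\Xi$ is a sum over tuples of occurrences. The coefficient of a tuple depends only on its intersection graph, and vanishes if that graph is disconnected. So $\log\Xi$ is a formal local statistic with linear part $\sum a_\p X_\p$, and it involves only facial patterns if $\Xi$ does. Solving order by order, we can therefore write $e^Y=\Xi$ with activities $a_\p=O(\y)$ supported on even patterns.

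For an even pattern $\p$, draw alongside each arc a new edge that closes the walk along the arc into a face, and seal this face. The result is a facial pattern $\p^+$, with $k(\p)$ new edges say. The walks have odd length, so bipartiteness is unaffected. Drawing these edges in $\m$ is a bijection from unrooted maps with vertex-disjoint occurrences of patterns $\p$ to unrooted maps with vertex-disjoint occurrences of the corresponding patterns $\p^+$. Its inverse deletes the new edges, and it respects automorphisms. Giving $\p^+$ the activity $a_\p z^{-k(\p)}$, we obtain
\[
\widehat F(z,\y)=\widehat F^{\,+}\bigl(z,\y^+(z,\y)\bigr).
\]
Here $\widehat F^{\,+}$ marks only facial patterns, and $\y^+=O(\y)$ has coefficients polynomial in $1/z$. Let $\rho^+$ be the endpoint found in the facial case. The equation $z=\rho^+(\y^+(z,\y))-s^2$ defines a path, order by order. By the chain rule and Lemma~\ref{lem:root}, $F=2z\,\partial_z\widehat F$ is regular along it.
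\end{proof}

\subsection{2-connected and 3-connected maps}

We apply Theorem~\ref{thm:down} to three classical decompositions \cite{Tu63,Tu66,BFSS}. For a core $\cc$ we write
\[
[\cc]=\sum_\bd w(\cc\circ\bd)e^{Y(\cc\circ\bd)}=t^{v(\cc)}\,W[1]^{|\cc|}\,e^{X(\cc)} .
\]
This is regular as soon as all $W[Z]$ are.

\paragraph{From $\cM_1,\cB_1$ to $\cM_4,\cB_4$.} A network of $\cD$ is an edge with a possibly edgeless map of $\cA$ attached in the corner that follows each of its two half-edges. A pole-local statistic of this network is a finite sum of products of root-local statistics of the two maps. So is the difference between $Y^\circ$ of the network and the sum of $Y$ over the two maps. Hence all $W[Z]$ are regular, by Lemma~\ref{lem:root}. The block decomposition gives $\Sigma=F-[\text{loop}]$ for $\cM_1$, and $\Sigma=F$ for $\cB_1$. Condition (b) follows from $z=D/(1+A/t)^2$, with $A=K(D)+tD$ or $A=K(D)$ respectively.

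\paragraph{From $\cM_4,\cB_4$ to $\cM_5,\cB_5$.} Let $\cD$ consist of the maps of $\cA$ whose root face has degree two, with the ends of the root edge as poles. This is a root-local condition, so all $W[Z]$ are regular. Collapsing the outermost $2$-cycles, as seen from the root face, gives $\Sigma=F$. Condition (b) follows from $A=K(D)$ and $z=D/(1+A)$.

\paragraph{From $\cM_4$ to $\cM_6$.} Let $\cD$ consist of the maps of $\cM_4$ with at least two edges, with the root edge deleted. Again all $W[Z]$ are regular. Each network is of exactly one of four kinds: a single edge, a series composition, a parallel composition, or a map of $\cM_6$ with the root edge deleted and the other edges replaced by networks.

A series network with $j\ge1$ cut vertices is a chain of $k$ arbitrary networks in $\binom j{k-1}$ ways, and $\sum_{k\ge2}(-1)^k\binom j{k-1}=1$. The same count applies to parallel networks, whose components are linearly ordered. Now join the poles by one more arbitrary network. With $C_k$ the cycle of length $k$ and $C_k^*$ its dual, we obtain
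\begin{equation}\label{eq:three}
[C_2]=F_{\ge2}+\sum_{k\ge3}(-1)^{k-1}\bigl([C_k]+[C_k^*]\bigr)+\Sigma ,
\end{equation}
where $F_{\ge2}$ is the marked series of $\cM_4$ without the single edge.

The value of a local statistic on $C_k$ or on $C_k^*$ is a polynomial in $k$ for large $k$. So, for small $z$, each coefficient in $\y$ of the alternating sum is a polynomial in $t$, $1/D$, $1/(1+tD)$, $1/(1+D)$ and coefficients of series $W[Z]$. By analytic continuation, \eqref{eq:three} holds with these expressions for all $0<z<\rho$. Hence $\Sigma$ is regular. At $\y=0$ we have
\[
z=D-\frac{tD^2}{1+tD}-\frac{D^2}{1+D}-\frac{K(D)}{t^2D},\qquad A=t^2z(1+D),
\]
which gives (b). Thus $\cM_6$ is stable for every $t>0$.

\subsection{Loopless, bridgeless and simple maps}

Each of $\cM_{2l},\cM_{2b},\cM_3,\cB_2,\cB_3$ consists of the maps whose blocks lie in a family $\cK$. Up to the single edge and the single loop, which do not affect stability, $\cK$ is $\cM_4,\cM_4,\cM_5,\cB_5,\cB_4$ respectively. The block decomposition is the system $A=K(D)$, $D=z(1+A)^2$. The cores for $D$ consist of one ordinary edge with at most one slot after each half-edge. By Lemma~\ref{lem:known}, Theorem~\ref{thm:up} applies. Since $Y-Y^\circ$ is pole-local, the marked series is regular, and the five families are stable.

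\subsection{Planar graphs}

A planar graph network is a connected graph with two poles that is $2$-connected and planar once the poles are made adjacent. Such a network is a single edge, or is of series, parallel or polyhedral type. The decomposition used in \cite{BGW,GN} reads
\begin{equation}\label{eq:net}
\begin{aligned}
D&=1+D_s+D_p+D_h,&\qquad D_s&=z(1+D_p+D_h)D,\\
D_p&=2e^{D_s+D_h}-2-D_s-D_h,&D_h&=\frac{M_6(D)\big|_{t=z}}{2z^2D}.
\end{aligned}
\end{equation}
The last equation uses Whitney's theorem that a $3$-connected planar graph has exactly two embeddings in the oriented sphere. A local statistic of a graph is also a local statistic of its embeddings. So sums over polyhedral cores are sums over $\cM_6$, up to the factor $1/(2z^2)$. The series $D_s,D_p,D_h$ are dominated by $D$. By Lemma~\ref{lem:known}, Theorem~\ref{thm:up} applies with $\cK=\cM_6$ and $t=z$.

To pass to $\cG_2$ we use the dissymmetry argument of \cite{CFKS}. Tutte's decomposition \cite{Tu66} associates a tree with each $2$-connected graph on at least three vertices. Its nodes are cycles, bundles of parallel edges and $3$-connected graphs. The nodes that contain the root vertex form a subtree, which has one more node than it has links. Hence the marked series of $\cG_2$, apart from the single edge, is the series with a distinguished node of this subtree minus the series with a distinguished link.

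Each of these series is obtained by filling vertex-rooted cores with networks. For a link the core consists of two parallel slots, and for bundles the series of the cores is entire. A cycle is filled with non-series networks, and the series of these cores converges near the critical point because $z(1+D_p+D_h)=D_s/D<1$ there. A $3$-connected node is filled with arbitrary networks. All terms are regular by Remark~\ref{rem:more}. With Lemma~\ref{lem:known}, this shows that $\cG_2$ is stable.

A rooted connected graph is a set of rooted blocks, with a rooted connected graph attached at each of their non-root vertices. This is the system $A_1=B'(zA_2)$, $A_2=e^{A_1}$, where $B$ counts unrooted blocks. Theorem~\ref{thm:up} and Lemma~\ref{lem:known} show that $\cG_1$ is stable.

Finally, local statistics are additive over components. If $F$ is the marked series of $\cG_1$, then that of $\cG_0$ is
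\begin{equation}\label{eq:G0}
F\exp(\widehat F).
\end{equation}
It is regular by Lemma~\ref{lem:root}. At $\y=0$ the series $F$ has a term in $s^3$ and $\widehat F$ has none. So $\cG_0$ is stable.

\subsection{The dominant singularity and the variance}

From now on $t=1$. We must still exclude other singularities on the circle of convergence, and bound the variance from below. Both follow by switching between two small configurations. By \eqref{eq:G0}, the family $\cG_0$ inherits both properties from $\cG_1$, as the two have the same $\rho(\y)$. Fix an integer $h$ larger than the number of edges of every pattern under consideration.

For a family of maps, let $\ell_0=4$ if it is bipartite and $\ell_0=3$ otherwise. A \emph{disc} is a map of the family whose root face is bounded by an $\ell_0$-cycle. Discs exist in all large sizes. A \emph{gadget} is a disc surrounded by $h$ further nested $\ell_0$-cycles. Corresponding vertices of consecutive cycles are joined by an edge, or by a path of length two in the bipartite case.

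Fix two gadgets $\g_0,\g_1$ whose sizes differ by at most one. A \emph{site} of a map is an $\ell_0$-cycle whose interior, meaning the side without the root face, is a copy of $\g_0$ or $\g_1$. A path through the interior between two vertices of a site has length at least $\ell_0$, so no $\ell_0$-cycle crosses a site. Any other $\ell_0$-cycle in a gadget encloses at least three fewer edges, so sites are not nested. Hence sites have disjoint interiors. Replacing the content of a site by either gadget gives a map of the same family with the same sites.

For $\cG_1$, a gadget is a triangle joined by a path of length $h$ to a connected planar graph. A site is a copy of $\g_0$ or $\g_1$ that avoids the root and is attached to the rest by a single edge, at a fixed vertex of the triangle. Two such pendant sets are nested or disjoint, and the triangle rules out nesting. So sites are disjoint and can be switched independently.

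In both cases, the \emph{skeleton} of an object is obtained by forgetting the contents of its sites. By the choice of $h$, the statistic $Y$ is a function of the skeleton plus one term $Y(\g_i)$ for each site containing $\g_i$.

\begin{lemma}\label{lem:many}
For some $\varepsilon>0$, only an exponentially small proportion of the objects of size $n$ have at most $\varepsilon n$ sites.
\end{lemma}

\begin{proof}
McDiarmid, Steger and Welsh \cite{MSW} proved that all but an exponentially small proportion of planar graphs contain linearly many pendant copies of any fixed rooted connected planar graph. A positive proportion of planar graphs are connected \cite{GN}, so the lemma holds for $\cG_1$.

For maps we follow the insertion argument of \cite{BGR}. If the family allows cut vertices, a gadget can be attached by one of its outer vertices in any corner. In the $2$-connected families it can be glued along an edge. In $\cM_6$ it can be placed in a face, with its three outer vertices joined to three consecutive vertices of that face. Each insertion stays in the family and adds a fixed number $b$ of edges. A large map has at least $n/3$ places, away from the root, that can be used simultaneously.

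Let $a_n$ count all maps of size $n$, and let $a_n'$ count those with at most $j=\lfloor\varepsilon n\rfloor$ sites. Insert $j$ gadgets into one of the latter. Every new site uses a new edge, and an edge belongs to at most two sites, so the result has $O(j)$ sites. The operation can therefore be undone in at most $C^j$ ways, where $C$ does not depend on $\varepsilon$. Thus $\binom{\lfloor n/3\rfloor}{j}a_n'\le C^ja_{n+bj}$. Since $a_n=\rho^{-n+o(n)}$ \cite{BFSS}, we get $a_n'/a_n\le(3C\varepsilon\rho^{-b})^je^{o(n)}$. This is exponentially small if $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stability has been proved above.

\emph{Parts 1 and 2.} Choose $\g_1$ one unit larger than $\g_0$. Consider a skeleton with $k$ sites whose smallest completion has size $n$. Its contribution to $F$ is a constant multiple of
\[
z^ne^{Y_0}\bigl(c_0e^{Y(\g_0)}+c_1z\,e^{Y(\g_1)}\bigr)^k,
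\]
where $Y_0$ depends only on the skeleton, and $c_0,c_1>0$ are fixed. Let $|z_0|=\rho$ and $z_0\ne\rho$. Near $z_0$ we have $|c_0+c_1z|\le\lambda(c_0+c_1\rho)$ for some $\lambda\in(0,1)$. So each coefficient in $\y$ of this contribution is at most $n^{O(1)}\lambda^k(|z|/\rho)^n$ times the contribution at $(z,\y)=(\rho,0)$.

Since $F(\rho,0)<\infty$, the skeletons with $k>\varepsilon n$ give a sum that converges uniformly near $z_0$. By Lemma~\ref{lem:many}, the other skeletons give a series with radius of convergence larger than $\rho$. Hence every $F_\alpha$ is analytic at $z_0$, and Proposition~\ref{prop:cum} applies.

\emph{Part 3.} Suppose that $\g_0$ and $\g_1$ have the same size and that $X(\g_0)\ne X(\g_1)$. Given the skeleton, the contents of the sites are independent and identically distributed. So the conditional variance of $X$ is a positive constant times the number of sites. By Lemma~\ref{lem:many}, $\operatorname{Var}X\ge cn$ with $c>0$. It remains to find such gadgets.

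In case (a), every occurrence seals a face of some fixed degree $\ell$. Take a large map of the family with an occurrence. It has a face that this occurrence does not seal. Insert an empty $\ell_0$-cycle into that face, as in the proof of Lemma~\ref{lem:many}, and make its interior the root face. This gives a disc with an occurrence. Inserting $N$ copies of it into a disc of size $O(N)$ leads to a gadget with $X\ge N$.

On the other hand, consider long tubes of nested $\ell_0$-cycles. We can join consecutive cycles so that all faces between them have degree $3$, or so that all have degree $4$. In the bipartite case the available degrees are $4$ and $6$. Choose a degree other than $\ell$, and close the tube with one of finitely many discs to adjust the size. This gives gadgets of every large size with bounded vertex degrees and a bounded number of faces of degree $\ell$. Hence $X$ is bounded on them, and for large $N$ we have the required pair.

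In case (b), consider first copies of a graph $H$. Add to $H$ a path of length two between the ends of an edge $e$. Build $\g_1$ from this graph, and $\g_0$ from the same graph without $e$. They have the same size, and $\g_0$ has fewer copies of $H$. For vertices of degree $k$, compare a large tree that has many such vertices with a path of the same size if $k\ne2$, and with a star if $k=2$.
\end{proof}

\end{document}
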